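\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{tikz}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\eps}{{\varepsilon}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\later}{\rightsquigarrow}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title[A convex polygon without periodic orbits]{A convex polygon without periodic symplectic billiard orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct convex, centrally symmetric decagons on which the symplectic billiard map has no periodic orbit. This answers in the negative the question of Albers--Tabachnikov whether every convex polygon carries such an orbit. An example without periodic orbits was previously known only for a pair of different polygons, by work of Albers--Lander--Westermann, who left the single polygon case open even for non-convex tables. For tables that need not be convex we also find the smallest example: there are pentagons without periodic orbits, whereas every polygon with at most four vertices has one.
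\end{abstract}

\maketitle

\section{Introduction}

In this article we show that symplectic billiards in a convex polygon need not have a periodic orbit. The symplectic billiard map, due to Albers--Tabachnikov \cite{AT}, sends a pair $(x,y)$ of boundary points of a table to the pair $(y,z)$ for which the chord $xz$ is parallel to the boundary at $y$.

It was proved in \cite{AT} that all orbits in regular polygons and in trapezoids are periodic, and the problem was posed whether every convex polygon has at least one periodic orbit. It reappears as Question 7.1 in the article \cite{ABSST} by Albers--Banhatti--Sadlo--Schwartz--Tabachnikov. For comparison, every polygonal outer billiard has a periodic orbit by a theorem of Culter, see \cite{T}, and a recent preprint of Forni \cite{F} asserts the same for Euclidean billiards in polygons.

The closest earlier result is due to Albers--Lander--Westermann \cite{ALW}. They extended the map to non-convex polygons and to pairs of polygons, with the even points of a trajectory on one table and the odd points on the other. They proved that a certain pair consisting of a square and a kite, the necktie, has no periodic orbits. Whether this can happen on a single table, convex or not, remained open. Our main result settles both questions.

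\begin{theorem}[cf.~Theorem \ref{thm:spindle}]\label{thm:main}
There are infinitely many affinely inequivalent convex, centrally symmetric decagons on which the symplectic billiard map has no periodic orbits.
\end{theorem}

These decagons, which we call spindles, are explicit and have vertices in $\Q(\sqrt{65})^2$. Without convexity there are much simpler examples, and we can determine the least possible number of vertices.

\begin{theorem}[cf.~Theorems \ref{thm:peaks} and \ref{thm:quad}]\label{thm:five}
There is a one-parameter family of non-convex pentagons in which all but countably many members have no periodic symplectic billiard orbits. Every polygon with at most four vertices, convex or not, has a periodic orbit.
\end{theorem}

Hence the least number of vertices of a \emph{convex} polygon without periodic orbits lies between five and ten. We do not determine it.

After fixing definitions in Section \ref{sec:map} we treat the pentagons in Section \ref{sec:peaks}. In Section \ref{sec:moves} we define the spindle and compute how trajectories travel between its two ends. In Section \ref{sec:spindle} we deduce Theorem \ref{thm:main}, and Section \ref{sec:quad} deals with quadrilaterals.

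The overall strategy is the one used for the necktie in \cite{ALW}: find a part of the phase space that every orbit visits, and identify the return map there with a one-dimensional map without periodic points. For the spindle this map is an interval exchange over a quadratic field. We exclude its periodic points with a $\Q$-linear functional built from Galois conjugation. Arguments of this kind are classical for interval exchanges, see Arnoux \cite{A}, Boshernitzan \cite{B} and McMullen \cite{M}.

\section{The symplectic billiard map on a single polygon}\label{sec:map}

We follow the conventions of \cite{ALW}, which for convex tables agree with those of \cite{AT,ABSST}. A polygon $P$ is an embedded, closed, piecewise linear curve in $\R^2$. Its edges are open segments. A \emph{chord} is a non-empty open segment in the interior of $P$ with both endpoints on $P$. We write $(X,Y)$ for the coordinates of the plane.

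\begin{definition}
A symplectic billiard trajectory is a sequence $(x_j)_{j\in\Z}$ of points on edges of $P$ such that, for every $j$, the edges containing $x_j$ and $x_{j+1}$ are not parallel and $x_{j-1}x_{j+1}$ is a chord parallel to the edge containing $x_j$.
\end{definition}

Two consecutive points determine the trajectory, and the symplectic billiard map is $(x_{j-1},x_j)\mapsto(x_j,x_{j+1})$. The phase space consists of the pairs $(x_0,x_1)$ that extend to a trajectory, that is, never run into a vertex. It has full measure among the pairs of points on non-parallel edges, see \cite[Section 2]{ALW}. Periodic orbits correspond to periodic trajectories. A trajectory read backwards is again a trajectory, and all notions are invariant under affine maps.

We say that a map \emph{flips} an interval $(a,b)$ if it restricts to $t\mapsto a+b-t$ on it.

\section{The twin peaks have no periodic orbits}\label{sec:peaks}

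For $0<a<1$ the \emph{twin peaks} are the pentagon with vertices
$$(0,0),\quad(2,0),\quad(a,2-a),\quad(a,1),\quad(0,1+a),$$
see Figure \ref{fig:tables}. It has one horizontal edge, two vertical edges and two slanted edges of slope $-1$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2]
\draw[thick] (0,0)--(2,0)--(0.41,1.59)--(0.41,1)--(0,1.41)--cycle;
\draw[dashed] (0.6,0)--(0,0.6)--(1.4,0.6)--(1.4,0);
\end{tikzpicture}
\qquad
\begin{tikzpicture}[xscale=3.8,yscale=5]
\draw[thick] (-1,-0.3)--(-1,0)--(-0.531,0.299)--(0,0.299)--(0.375,0.226)--(1,0)--(1,-0.3);
\draw[dashed] (-1,0)--(1,0)--(-0.531,0.299);
\foreach \x/\y in {-1/0,-0.531/0.299,0/0.299,0.375/0.226,1/0}
  \node[circle,fill,inner sep=1pt] at (\x,\y) {};
\node[left] at (-1,0) {$v_0$};
\node[above] at (-0.531,0.299) {$v_1$};
\node[above] at (0,0.299) {$v_2$};
\node[above] at (0.39,0.226) {$v_3$};
\node[right] at (1,0) {$v_4$};
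\node[above] at (-0.81,0.14) {$A$};
\node[above] at (-0.265,0.299) {$B$};
\node[above] at (0.2,0.26) {$C$};
\node[above] at (0.7,0.115) {$D$};
\end{tikzpicture}
\caption{Left: the twin peaks with the chords through $x_0,x_2,x_4,x_6$. Right: the upper end of the spindle. The dashed diagonals are parallel to $B$ and $C$.}
\label{fig:tables}
\end{figure}

\begin{theorem}\label{thm:peaks}
If $a$ is irrational then the twin peaks have no periodic orbits.
\end{theorem}

\begin{proof}
Parallel edges of this pentagon have the same outer normal, so no chord joins them. Therefore any three consecutive points of a trajectory lie on edges of three different directions. After shifting and possibly reversing the indices, $x_j$ lies on a horizontal, slanted resp.~vertical edge for $j\equiv0,1$ resp.~$2 \pmod 3$. If $x_0=(t,0)$ then the next even points are as follows.
$$
\begin{array}{c|ccc}
 &x_2&x_4&x_6\\ \hline
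0<t<1&(0,t)&(2-t,t)&(2-t,0)\\
1<t<1+a&(0,t)&(1+a-t,t)&(1+a-t,0)\\
1+a<t<2&(a,t-a)&(2+a-t,t-a)&(2+a-t,0)
\end{array}
$$
The map $x_0\mapsto x_6$ sends $(0,1)$ to $(1,2)$ by $t\mapsto 2-t$, and $(1,2)$ to $(0,1)$ by $t\mapsto a-t \bmod 1$. Its square on $(0,1)$ is the rotation $t\mapsto t+a \bmod 1$, which has no periodic points.
\end{proof}

\begin{remark}
The map $x_0\mapsto x_6$ exchanges three arcs of a circle and reverses each of them. Such maps also govern triangle tiling billiards, see \cite{HP}.
\end{remark}

\section{The spindle and its moves}\label{sec:moves}

In a convex polygon distinct parallel edges have opposite normals, so the mechanism of the previous section is not available. The spindle is instead a very long vertical strip with a cap at each end. Most of the time one of the two subsequences $(x_{2j})$, $(x_{2j+1})$ zigzags along the strip while the other one bounces between the caps on a fixed vertical chord. We will see that a complete zigzag acts as a reflection of a circle. The caps are designed so that these reflections fit together.

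\subsection*{The table}
Let $\alpha=\frac12(9-\sqrt{65})=0.46887112585\ldots$, so that $\alpha^2=9\alpha-4$. We set
\begin{gather*}
\beta=\frac{4\alpha}3,\qquad p=\frac{4+\alpha}7,\qquad q=\frac{3-\alpha}7,\qquad r=\frac{12-11\alpha}{35},\\
w=2\alpha-2q,\qquad g=1-2\alpha,\qquad e=q(1-\alpha).
\end{gather*}
Approximately, $(\beta,p,q,r)=(0.625,0.638,0.362,0.195)$ and $(w,g,e)=(0.215,0.062,0.192)$. Expanding with $\alpha^2=9\alpha-4$ gives the identities
\begin{equation}\label{eq:id}
\begin{gathered}
p+q=1,\qquad p\alpha=q\beta+r(1-\beta),\qquad (p+r)\alpha=2r,\qquad p(1+\alpha)=2\alpha,\\
(p+r)(1-\beta)=\tfrac{2\alpha}3,\qquad (q-r)(1-\beta)=g,\qquad w+g+e=\alpha,
\end{gathered}
\end{equation}
as well as
\begin{equation}\label{eq:inv}
q(6-\alpha)=2,\qquad r(87-11\alpha)=16.
\end{equation}

\begin{definition}
A positive integer $n$ is admissible if $n\equiv2 \pmod{16}$ and there is an integer $k\equiv0\pmod{16}$ such that $\eps:=n\alpha-k$ satisfies $|\eps|<2\cdot10^{-5}$. For admissible $n$ put $h=n-\alpha$. The spindle $P_n$ is the decagon with vertices
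\begin{gather*}
v_0=(-1,h),\qquad v_1=(\alpha-1,h+p\alpha),\qquad v_2=(0,h+p\alpha),\\
v_3=(1-\beta,h+q\beta),\qquad v_4=(1,h),\qquad v_{i+5}=-v_i\quad(0\le i\le4).
\end{gather*}
\end{definition}

\begin{remark}\label{rmk:many}
The integer $n=140866$ is admissible, because
$$140866\,\alpha-66048=2\alpha(1-2\alpha)^4\approx1.41\cdot10^{-5}.$$
There are infinitely many admissible integers, since $\alpha$ is irrational and so the numbers $(2+16i)\alpha$, $i\geq0$, are dense modulo $16$. The area of $P_n$ divided by the least area of a triangle spanned by three consecutive vertices tends to infinity with $n$. Hence the spindles represent infinitely many affine classes.
\end{remark}

We fix an admissible $n$. The two vertical edges of $P_n$ are the \emph{walls}. The \emph{upper cap} consists of the edges
$$A=v_0v_1,\qquad B=v_1v_2,\qquad C=v_2v_3,\qquad D=v_3v_4.$$
By \eqref{eq:id} their slopes are $p>0>-r>-q$, so $P_n$ is convex. Also by \eqref{eq:id}, the diagonal $v_1v_4$ is parallel to $C$. We parametrize the four edges by the \emph{depth} $t=1-|X|$:
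\begin{align*}
A(t)&=(t-1,\ h+pt), &&0<t<\alpha,\\
B(t)&=(t-1,\ h+p\alpha), &&\alpha<t<1,\\
C(t)&=(1-t,\ h+p\alpha-r(1-t)), &&\beta<t<1,\\
D(t)&=(1-t,\ h+qt), &&0<t<\beta.
\end{align*}

\subsection*{States and moves}
Replacing $x_j$ by $-x_j$ in the pair $(x_{j-1},x_j)$ does not change $x_{j+1}$, and replacing $x_{j-1}$ by $-x_{j-1}$ changes only the sign of $x_{j+1}$. (For smooth tables this symmetry is used in \cite{BBN}.) We may therefore record each point of a trajectory up to sign, and we represent points of the lower cap by their negatives.

A \emph{state} of a trajectory is a pair $(a,b)$ of consecutive points, recorded in this way, neither of which lies on a wall. We write $(a,b)\to(a',b')$ if $(a',b')$ is the next state, and $(a,b)\later(a',b')$ if it is some later state. All statements concern trajectories. Thus parameter values that lead to a vertex do not occur, and we omit them.

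Let $(a,b)$ be a state and consider the chord from $a$ parallel to the edge of $b$. There are two cases in which it ends at a point $a'$ of the upper cap, so that $(a,b)\to(b,a')$.
\begin{itemize}
\item $b\in B$. The horizontal chords match $A$ with $C\cup D$.
\item $b\in C$ and $a\in B\cup D$. Since $v_1v_4$ is parallel to $C$, the chords of slope $-r$ match $B$ with $D$ by an affine bijection.
\end{itemize}
We call the remaining states \emph{long}. They have $b\in A\cup D$, or else $b\in C$ and $a\in A$. For a long state the chord crosses the diagonal $v_0v_4$. It ends on a wall, since all slopes of the cap lie in $(-1,1)$ and $h>1$. After that $b$ moves along a vertical chord. In particular, the depth $y$ of $b$ is neither $\alpha$ nor $\beta$, and it lies in one of three \emph{zones}.
$$
\begin{array}{c|c|c|c|c}
\text{zone}&\text{depth}&\text{ends of the vertical chord}&\text{slopes }(\mu,\nu)\text{ there}&\delta=\mu-\nu\\ \hline
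\mathrm{I}&0<y<\alpha&A(y),\ D(y)&(p,-q)&1\\
\mathrm{II}&\alpha<y<\beta&B(y),\ D(y)&(0,-q)&q\\
\mathrm{III}&\beta<y<1&B(y),\ C(y)&(0,-r)&r
\end{array}
$$

\begin{definition}
Let $(a,b)$ be a long state, and let the line through $a$ parallel to the edge of $b$ meet the $Y$-axis at height $c$. The label $z\in\R/2\delta\Z$ of $(a,b)$ is $c-h-q$ if this line has slope $\nu$, and $c+\delta-h-q$ if it has slope $\mu$.
\end{definition}

Using \eqref{eq:id} we find the following labels in zone I.
\begin{equation}\label{eq:labels}
\begin{array}{c|c|c}
\text{state}&\text{label}&\text{range}\\ \hline
(A(t),D(y))&t-2q&(-2q,\alpha-2q)\\
(B(t),D(y))&\alpha-2q+q(t-\alpha)&(\alpha-2q,-g)\\
(C(t),D(y))&-(q-r)(t-\beta)&(-g,0)\\
(D(t),A(y))&t&(0,\beta)\\
(C(t),A(y))&\beta+(p+r)(t-\beta)&(\beta,2\alpha)\\
(B(t),A(y))&2\alpha+p(1-t)&(2\alpha,2p)
\end{array}
\end{equation}
In zone II the long states and their labels are given by the first three rows, read modulo $2q$. In zone III the long states are $(A(t),C(y))$, with label $(p+r)t-r-q$ modulo $2r$. In each zone the ranges tile the circle $\R/2\delta\Z$, and their endpoints correspond to vertices. So a long state $(a,b)$ is determined by its label and the depth of $b$.

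\begin{lemma}\label{lem:zigzag}
Let $(a,b)$ be a long state with label $z$. Then $(a,b)\to(b',a')$, where $b'$ has the same depth as $b$ and $(a',b')$ is the long state with label
$$-2h-2q-z=w-2n-z.$$
In zone I this label equals $w-z$.
\end{lemma}

\begin{proof}
Each time the point starting at $a$ hits a wall, the other point passes to the opposite end of its vertical chord. So the first point follows a zigzag, moving to the right with slope $\nu<0$ and to the left with slope $\mu\geq0$. It never rises, and it descends by $2\delta$ in each round trip between the walls. Hence it reaches the lower cap, at a point $-a'$. At that moment the other point is $\pm b'$, where $b'$ has the depth of $b$ and its edge is parallel to the last chord. The last chord starts on a wall, so $(a',b')$ is long.

If the lines $Y=\nu X+c$ and $Y=\mu X+c'$ meet on a wall then $c=c'\pm\delta$. Thus the class in $\R/2\delta\Z$ given by $c$ for chords of slope $\nu$ and by $c'+\delta$ for chords of slope $\mu$ is constant along the zigzag. It equals $z+h+q$. The central symmetry changes the sign of this class, and it maps the last chord to the chord issuing from $a'$. Therefore $(a',b')$ has label $-(z+h+q)-h-q$.
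\end{proof}

The next lemma describes what happens after a zigzag ends on $B$ or $C$ with slope $-q$.

\begin{lemma}\label{lem:detour}
For $0<y<\beta$ we have
\begin{align}
(D(y),B(t))&\later(B(1+\alpha-t),D(y)),\label{eq:B}\\
(D(y),C(t))&\later(C(t),D(\beta-y)).\label{eq:C}
\end{align}
\end{lemma}

\begin{proof}
For $b=B(t)$ let $\bar b=B(1+\alpha-t)$ be its mirror image in the midpoint of $B$. Since $2\alpha+2p=w+2$, the map $z\mapsto w-z$ of $\R/2\Z$ flips the last range in \eqref{eq:labels}. Lemma \ref{lem:zigzag} gives
\begin{equation}\label{eq:BA}
(b,a)\to(a,\bar b)\qquad\text{for } b\in B,\ a\in A.
\end{equation}
Let $x\in C\cup D$ and let $a\in A$ be the point at the same height. Then
$$(x,b)\to(b,a)\to(a,\bar b)\to(\bar b,x).$$
For $x\in D$ this is \eqref{eq:B}. For \eqref{eq:C} let $b\in B$ be joined to $D(y)$ by a chord of slope $-r$. The matching of $B$ with $D$ is affine, so $\bar b$ is joined to $D(\beta-y)$. Hence
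\[(D(y),C(t))\to(C(t),b)\later(\bar b,C(t))\to(C(t),D(\beta-y)).\qedhere\]
\end{proof}

\subsection*{Three involutions}
For $z\in\R/2q\Z$ let $Z(z)\in A\cup B\cup C$ be the point with label $z$ according to the first three rows of \eqref{eq:labels}. We put
$$R(z)=w-z,\qquad L=(0,w),\qquad H=(w,w+g),\qquad E=(w+g,\alpha).$$
The circle $\R/2q\Z$ is tiled by $L,H,E,R(E),R(H)$. On the first three arcs $Z(t)=A(t)$, while $Z$ maps $R(E)=(\alpha-2q,-g)$ affinely onto $B$ and $R(H)=(-g,0)$ affinely onto $C$.

Let $J$ be the map of $L\cup E$ that flips $L$ and flips $E$. Let $I$ be the map of $(0,\alpha)$ given by
$$Ix=s-x \bmod\alpha,\qquad\text{where}\qquad s=3-\frac{47\alpha}8+\eta,\qquad \eta=\frac{11\alpha\eps}{16}.$$

\begin{lemma}\label{lem:inner}
In zones II and III we have
\begin{align}
(Z(z),D(y))&\to\big(D(y),Z(R(z-q\eps))\big), &&\alpha<y<\beta,\label{eq:II}\\
(A(x),C(y))&\to(C(y),A(Ix)), &&\beta<y<1.\label{eq:III}
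\end{align}
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:zigzag}. By \eqref{eq:inv} and because $k$ is even,
$$2n=q(6n-k-\eps)\equiv-q\eps \pmod{2q},$$
which gives \eqref{eq:II}. In zone III the zigzag from $A(x)$ ends at $A(x')$ with $(p+r)(x+x')\equiv-2h \pmod{2r}$. By \eqref{eq:id} this means $x+x'\equiv-\alpha h/r\pmod\alpha$. Now \eqref{eq:inv} and the congruences for $n$ and $k$ give
$$\frac hr=\frac{87n-11n\alpha+12\alpha-44}{16}\equiv\frac{2+12\alpha-11\eps}{16}\pmod 1.$$
Hence $-\alpha h/r\equiv 3-\frac{55}8\alpha+\eta\equiv s\pmod\alpha$.
\end{proof}

\begin{lemma}\label{lem:rules}
For $x,y\in(0,\alpha)$ we have
\begin{align}
(Z(Rx),D(y))&\to(A(y),D(x)) &&\text{if }x\in H\cup E,\label{r1}\\
(D(x),A(y))&\later(A(y),D(Jx)) &&\text{if }x\in L\cup E,\label{r2}\\
(D(x),A(y))&\later(Z(Rx),D(\beta-y)) &&\text{if }x\in H,\label{r3}\\
(A(y),D(x))&\to(A(x),D(2\alpha-y)) &&\text{if }y>2\alpha/3,\label{r4}\\
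(D(2\alpha-y),A(x))&\to(D(x),A(y)) &&\text{if }y>2\alpha/3,\label{r5}\\
(A(y),D(x))&\later(D(Ix),A(y)) &&\text{if }y<2\alpha/3.\label{r6}
\end{align}
\end{lemma}

\begin{proof}
All states on the left are long states in zone I, so we use Lemma \ref{lem:zigzag} and \eqref{eq:labels}. In \eqref{r1} the label $w-x$ is sent to $x$, which is the label of $(D(x),A(y))$.

The label $x$ of $(D(x),A(y))$ is sent to $w-x$. For $x\in L$ this is $Jx$, and \eqref{r2} follows. For $x\in H\cup E$ the next state is $(D(y),Z(Rx))$. If $x\in E$ then \eqref{eq:B} leads to $(Z(RJx),D(y))$, and \eqref{r1} completes the proof of \eqref{r2}. If $x\in H$ then \eqref{eq:C} gives \eqref{r3}.

The label $y-2q$ of $(A(y),D(x))$ is exchanged with $2\alpha-y$. For $y>2\alpha/3$ the latter lies in $(\alpha,\beta)$ and belongs to $(D(2\alpha-y),A(x))$. This proves \eqref{r4} and \eqref{r5}. For $y<2\alpha/3$ it lies in $(\beta,2\alpha)$ and belongs to $(c,A(x))$, where $c\in C$ depends only on $y$. With \eqref{eq:III} we obtain
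\[(A(y),D(x))\to(A(x),c)\to(c,A(Ix))\to(D(Ix),A(y)).\qedhere\]
\end{proof}

\section{The spindle has no periodic orbits}\label{sec:spindle}

This section is devoted to the following statement. Together with Remark \ref{rmk:many} it implies Theorem \ref{thm:main}.

\begin{theorem}\label{thm:spindle}
For every admissible $n$, for instance $n=140866$, the symplectic billiard map on the convex decagon $P_n$ has no periodic orbits.
\end{theorem}

\subsection*{Excursions from $H$}
For $y<2\alpha/3$ the rules \eqref{r6} and \eqref{r2} apply $I$ and $J$ to $x$ in turn, until $I$ produces a point of $H$. We first compute the outcome. Put
$$u=s-w=\frac{216-457\alpha}{56}+\eta,\qquad u'=g-u.$$
Six lengths will appear. Each has the form $\ell=\ell_0+m\eta$ as listed below. The last column is needed later; the star denotes the Galois conjugation of $\Q(\sqrt{65})$, so $\alpha^*=9-\alpha$.
\begin{equation}\label{eq:lengths}
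\begin{array}{c|c|r|c|r}
\ell&56\,\ell_0&m&\ell_0\approx&\ell_0^*\approx\\ \hline
w&128\alpha-48&0&0.21456&19\\
e&40\alpha-8&0&0.19205&6\\
7u-w&1560-3327\alpha&7&0.00117&-479\\
w-6u&2870\alpha-1344&-6&0.02965&413\\
e-6u'&952-2030\alpha&6&0.00342&-292\\
7u'-e&2375\alpha-1112&-7&0.02802&342
\end{array}
\end{equation}
Since $|\eta|<10^{-5}$, all six are positive. In particular $u,u'>0$. With $s'=s+e-6u'$, the points
$$w<7u<s<s'<w+g$$
divide $H$ into four intervals $H_1,\dots,H_4$ whose lengths are the last four in \eqref{eq:lengths}. Let $K$ be the map that flips each $H_i$.

\begin{lemma}\label{lem:K}
Let $0<y<2\alpha/3$ and $0<x<\alpha$. Then $(A(y),D(x))\later(D(x'),A(y))$ for some $x'\in H$. If $x\in H$ we can take $x'=Kx$.
\end{lemma}

\begin{proof}
By \eqref{r6} and \eqref{r2} the trajectory passes through the states $(D(x'),A(y))$ with $x'=Ix,\ (IJ)Ix,\ (IJ)^2Ix,\dots$, until $x'\in H$. The map $I$ flips $(0,s)\supset L$ and $(s,\alpha)\supset E$. Therefore $IJ$ is the translation by $u$ on $L$ and by $-u'$ on $E$. Both steps are directed towards $H$ and are shorter than $H$, so $H$ is reached.

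Let $w<x<s$. Then $Ix=s-x\in(0,u)$, and $x'=s-x+iu$ for the least $i$ making this larger than $w$. As $6u<w<7u$, we have $i=6$ for $x<7u$ and $i=7$ for $x>7u$. This gives $x'=w+7u-x$ resp.~$x'=7u+s-x$.

Let $s<x<w+g$. Then $Ix=\alpha+s-x\in(\alpha-u',\alpha)$, and $x'=\alpha+s-x-iu'$ for the least $i$ making this smaller than $w+g=\alpha-e$. As $6u'<e<7u'$, we have $i=7$ for $x<s'$ and $i=6$ for $x>s'$. Since $\alpha=s+u'+e$, this gives $x'=s+s'-x$ resp.~$x'=s'+(w+g)-x$.

In all four cases $x'=Kx$. The three division points lead to vertices: $s$ does so in \eqref{eq:III}, while $7u$ and $s'$ lead to $x'=w$ resp.~$x'=w+g$ and from there to $v_3$ resp.~$v_2$.
\end{proof}

\subsection*{The return map}
The circle $\R/2q\Z$ is tiled by the eleven arcs
\begin{equation}\label{eq:arcs}
L,\quad E,\quad R(E),\quad H_1,\dots,H_4,\quad R(H_1),\dots,R(H_4).
\end{equation}
Let $S$ be the map that flips each of them. Thus $S=J$ on $L\cup E$, $S=K$ on $H$ and $S=RKR$ on $R(H)$. We define
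$$F(z)=SR(z-q\eps),\qquad \Sigma=\{(Z(z),D(y))\mid z\in\R/2q\Z,\ \alpha<y<\beta\}.$$
The map $F$ is undefined where $z-q\eps$ is an endpoint of one of the arcs. Theorem \ref{thm:spindle} rests on three claims.
\begin{enumerate}\itemsep=1ex
\item Every trajectory has a state in $\Sigma$.
\item For states in $\Sigma$ we have $(Z(z),D(y))\later(Z(Fz),D(y))$.
\item The map $F$ has no periodic points.
\end{enumerate}
Indeed, a periodic trajectory has only finitely many different states. By (i) and (ii) it would yield a finite forward orbit of $F$, contradicting (iii). It remains to prove the claims.

\begin{proof}[Proof of Claim (i)]
Every trajectory has a state. Otherwise every second point would lie on a wall, and these points would form an infinite zigzag whose height changes by the same non-zero amount in each round trip.

We show next that some state has its second point on $D$. Denote the type of a state by its pair of edges. By \eqref{eq:BA} and the description of the states that are not long,
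$$DC\to CB,\qquad CB,\,DB\to BA\to AB,\qquad AB\to BD\text{ or }BC,\qquad BC\to CD.$$
By the proof of \eqref{r6} we have $AC\to CA\to DA$. A state of type $DA$ leads, by \eqref{r5} if necessary, to a state $(D(x),A(y))$ with $x<\alpha$, and then \eqref{r2} or \eqref{r3} applies. This covers all types whose second edge is not $D$.

So we reach a state with second point on $D$. If that point has depth greater than $\alpha$, the state is in $\Sigma$. Otherwise, after applying \eqref{r1} if necessary, we have a state $(A(y),D(x))$ with $x<\alpha$. If $y>2\alpha/3$ then \eqref{r4} leads into $\Sigma$. If $y<2\alpha/3$ then Lemma \ref{lem:K} and \eqref{r3} lead to $(Z(Rx'),D(\beta-y))$ with $x'\in H$. Either $\beta-y>\alpha$ and this state is in $\Sigma$, or $2\alpha/3<\beta-y<\alpha$ and \eqref{r1} followed by \eqref{r4} leads into $\Sigma$.
\end{proof}

\begin{proof}[Proof of Claim (ii)]
Put $x=R(z-q\eps)$. By \eqref{eq:II} the next state is $(D(y),Z(x))$, and we have to show that it leads to $(Z(Sx),D(y))$. We use the three depths
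$$y_0=\beta-y\in\big(0,\tfrac\alpha3\big),\qquad y_2=2\alpha-y\in\big(\tfrac{2\alpha}3,\alpha\big),\qquad y_1=\beta-y_2\in\big(\tfrac\alpha3,\tfrac{2\alpha}3\big).$$

If $x\in R(E)$ then the assertion is \eqref{eq:B}.

If $x\in R(H)$ then \eqref{eq:C}, \eqref{r1}, Lemma \ref{lem:K} and \eqref{r3} give
\begin{align*}
(D(y),Z(x))&\later(Z(x),D(y_0))\to(A(y_0),D(Rx))\\
&\later(D(KRx),A(y_0))\later(Z(RKRx),D(y)).
\end{align*}

In the remaining cases $Z(x)=A(x)$, and by \eqref{r5} the next state is $(D(x),A(y_2))$. If $x\in L\cup E$ then \eqref{r2} and \eqref{r4} give
$$(D(x),A(y_2))\later(A(y_2),D(Jx))\to(A(Jx),D(y)).$$

If $x\in H$ then \eqref{r3}, \eqref{r1}, Lemma \ref{lem:K}, \eqref{r3}, \eqref{r1} and \eqref{r4} give
\begin{align*}
(D(x),A(y_2))&\later(Z(Rx),D(y_1))\to(A(y_1),D(x))\later(D(Kx),A(y_1))\\
&\later(Z(RKx),D(y_2))\to(A(y_2),D(Kx))\to(A(Kx),D(y)).
\end{align*}
In each case the final state is $(Z(Sx),D(y))$.
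\end{proof}

\begin{proof}[Proof of Claim (iii)]
The reflection $R$ permutes the arcs \eqref{eq:arcs}, so $SR$ maps each of them onto one of them by a translation. Let $f(z)$ be the distance from $z$ to the left endpoint of its arc, with $f=0$ at endpoints. Then $f\circ SR=f$, and therefore $f(Fz)=f(z-q\eps)$.

The function $f$ has slope one, and at the right endpoint of each arc it drops by the length of that arc. Hence $f(z-q\eps)-f(z)+q\eps$ equals $\operatorname{sign}(\eps)$ times a possibly empty sum of lengths of arcs. Summing along a periodic orbit of $F$ of period $N$ gives
\begin{equation}\label{eq:cone}
Nq|\eps|=\sum_\ell N_\ell\,\ell,
\end{equation}
where $\ell$ runs through the six lengths in \eqref{eq:lengths} and the $N_\ell$ are non-negative integers. They are not all zero because $\eps\ne0$. We contradict \eqref{eq:cone} by exhibiting a $\Q$-linear map $\lambda:\Q(\sqrt{65})\to\R$ that vanishes on $q\eps$ and is positive on all six lengths. Let
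$$\lambda(x)=x+\theta x^*,\qquad\theta=-\frac{q\eps}{q^*\eps^*}.$$
Then $\lambda(q\eps)=0$. We have $q^*=-0.79\ldots$, so $|q/q^*|<\frac12$. Moreover $|\eps\eps^*|\geq1$, since $\eps$ is a non-zero algebraic integer. Thus $|\theta|<\eps^2<10^{-9}$. Next,
$$|\lambda(\eta)|=\frac{11}{16}\,|\eps|\,\Big|\alpha-\alpha^*\frac q{q^*}\Big|<\frac{11}{16}\Big(\frac12+\frac92\Big)|\eps|<8\cdot10^{-5}.$$
Every row of \eqref{eq:lengths} has $\ell_0>10^{-3}$, $|\ell_0^*|<500$ and $|m|\le7$. Consequently
$$\lambda(\ell)=\ell_0+\theta\ell_0^*+m\lambda(\eta)>10^{-3}-5\cdot10^{-7}-5.6\cdot10^{-4}>0.$$
Applying $\lambda$ to \eqref{eq:cone} gives zero on the left and a positive number on the right. This proves Claim (iii), and with it Theorem \ref{thm:spindle}.
\end{proof}

\section{Quadrilaterals have periodic orbits}\label{sec:quad}

We finish the proof of Theorem \ref{thm:five}. For $X,Y>0$ with $X+Y\neq1$ let $Q(X,Y)$ be the quadrilateral with vertices $(0,0)$, $(1,0)$, $(X,Y)$, $(0,1)$. We use two known results.
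\begin{itemize}
\item In parallelograms and trapezoids every orbit is periodic \cite{AT}.
\item If $X,Y>1$ and $|X-Y|<1$ then $Q(X,Y)$ has a periodic orbit of period six \cite[Section 4]{ALW}.
\end{itemize}

\begin{theorem}\label{thm:quad}
Every polygon with three or four vertices has a periodic symplectic billiard orbit.
\end{theorem}

\begin{proof}
As noted in \cite{ABSST}, the midpoints of the sides of a triangle $\Delta$ form a $3$-periodic trajectory. They also form a trajectory of any polygon $P$ for which each midpoint lies on an edge of $P$ running along the corresponding side of $\Delta$, provided that the segments joining the midpoints are chords of $P$.

A non-convex quadrilateral is affinely equivalent to some $Q(X,Y)$ with $X+Y<1$. By symmetry we may assume $X<\frac12$. The triangle $\Delta$ with vertices $(0,0)$, $(1,0)$, $\big(0,\frac Y{1-X}\big)$ lies in the table. The midpoint of its hypotenuse has first coordinate $\frac12>X$, so it lies on the edge from $(1,0)$ to $(X,Y)$. We obtain a $3$-periodic trajectory.

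In a convex quadrilateral choose three consecutive vertices spanning a triangle of least area, and map them to $(0,1),(0,0),(1,0)$. This yields $Q(X,Y)$ with $X,Y\geq1$, and by symmetry we may assume $X\le Y$. The two results quoted above settle the cases $X=1$ and $Y<X+1$. So let $X>1$ and $Y\geq X+1$, and let $\Delta$ have the vertices $\big(-\frac X{Y-1},0\big)$, $(1,0)$, $(X,Y)$.

If $Y>X+1$ then the midpoint of the horizontal side of $\Delta$ has positive first coordinate, and the other two midpoints have height $Y/2>1$. Thus all three lie on edges of $Q(X,Y)$, and we again obtain a $3$-periodic trajectory.

If $Y=X+1$ we map the vertices of $\Delta$ affinely to $(0,0),(2,0),(0,2)$. The quadrilateral then has the vertices $(1,0),(2,0),(0,2),(0,c)$ with $c=2/Y\in(0,1)$. Put $d=2-c+c^2\in(1,2)$ and
\begin{align*}
x_0&=(c,2-c),&x_1&=(0,2c-c^2),&x_2&=(c,2-d),&x_3&=(2-c,0),\\
x_4&=(d,2-d),&x_5&=(0,2-c),&x_6&=(d,0),&x_7&=(c,2-c),\\
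x_8&=(0,d),&x_9&=(c,2-d).
\end{align*}
These points lie on edges with the slopes
$$-1,\quad\infty,\quad-c,\quad0,\quad-1,\quad\infty,\quad0,\quad-1,\quad\infty,\quad-c.$$
With indices modulo ten, these are also the slopes of the chords $x_{j-1}x_{j+1}$ for $j=0,\dots,9$. Hence we have a $10$-periodic trajectory.
\end{proof}

\begin{remark}
For $c=\frac12$ the last table is the Quad of \cite{ABSST}, where a $10$-periodic trajectory was already found.
\end{remark}

\end{document}
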